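\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\def\C{\mathscr{C}}
\def\N{\mathscr{N}}
\def\G{\mathcal{G}}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\Fb{\overline{\mathbb{F}}_q}
\def\PP{\mathbb{P}}
\def\rad{\operatorname{rad}}

\begin{document}
\title{Hyperplanes of every contact type with the normal rational curve through a point of $\PG(N,q)$, and multiple covering codes of arbitrary radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Divide the hyperplanes of $\PG(N,q)$ into classes according to the degrees and multiplicities of their intersection points with a normal rational curve. In characteristic $p>N$, we find the number of hyperplanes of any class through any point, with an error of the order of the square root of the size of that class. This includes the classes of hyperplanes with arbitrary contact with the curve. In general the exponent cannot be lowered, and the resulting estimates fail for $N=p+2\ge7$. For points on chords we give exact formulas in every characteristic; for $N=3$ they give the known incidence numbers of the twisted cubic. Finally, for $q\ge\max\{5,11N-30\}$ we determine the exact covering multiplicity of the doubly-extended Reed--Solomon code of codimension $N+1\ge4$. These codes are asymptotically optimal multiple coverings whenever $N=o(q)$.

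\section{Introduction}
Throughout, $\F_q$ is a finite field of characteristic $p$, $N\ge3$, and $\C$ is the normal rational curve in $\PG(N,q)$. Its points are the columns of a parity check matrix of a $[q+1,q-N,N+2]_q$ generalized doubly-extended Reed--Solomon (GDRS) code.

For $N=3$, Bartoli, Davydov, Marcugini and Pambianco \cite{BDMP} computed how many planes of each of the five orbits pass through each point. They deduced that the GDRS codes of codimension four are asymptotically optimal multiple coverings of radius three. Later work treats lines \cite{DMP2,KP} and other $(q+1)$-arcs \cite{CP} of $\PG(3,q)$, and multiple coverings by MDS codes \cite{DMP1}. Related counts of singular binary forms of degrees four and five are in \cite{ITTX,Ish}.

The five orbits of planes are the five factorization types of a binary cubic. We solve the corresponding problem for all $N$ and all factorization types, up to a square-root error, when $p>N$. A class of forms with $s$ distinct roots has size of order $q^s$, and our error is $O_N(q^{s/2})$ at every point. For primes and for the M\"obius function, where $s=N$, the classical use of Weil's theorem gives the exponent $3N/4$, see \cite{Hayes,BL,Por}. For perfect powers, the estimates of Sawin \cite{Saw2} and Hase-Liu \cite{HL} depend on the dimension of a singular locus, which can be proportional to $s$.

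We do not bound this dimension. We split the singular locus into disjoint closed pieces, show that each piece is rigid in a suitable family, and compute its contribution by averaging over that family. The principle that a local product structure makes high-degree cohomology constant in a family, so that it can be matched with a main term, comes from Sawin's work on squarefree progressions \cite{Saw1}. The supports of a point, defined below, go back to Sylvester and are also used in \cite{Saw2,HL}.

On the coding side we extend the result of \cite{BDMP} from radius three to every radius $N=o(q)$, with the exact multiplicity. In our range the covering radius itself is known \cite{SR}, as is the fact that points on tangents give deep holes \cite{ZWK}. No classification of deep holes is needed.

Section \ref{s2} fixes notation and Section \ref{s3} states the results. Section \ref{s4} contains the character sum relations and the exact formulas. Sections \ref{s5} and \ref{s6} prove the main estimate and its sharpness. Section \ref{s7} deals with codes.

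\section{Preliminaries}\label{s2}
Constants implied by $O(\cdot)$ depend only on $N$.

\subsection{The normal rational curve}
Let $V_n$ be the space of forms of degree $n$ in $x,y$, over $\F_q$ or an extension; $V_{-1}=0$. With $t=x/y$, it is the space of polynomials of degree at most $n$. A point of $\PG(N,q)$ is a nonzero functional $A$ on $V_N$ and a hyperplane is a nonzero $f\in V_N$, both up to scalars. They are incident if $A(f)=0$. The curve $\C$ consists of the evaluation functionals, so $f$ cuts its own divisor on $\C$. Forms are always counted up to scalars.

\begin{notation}
The \emph{type} of $f=\prod P_i^{m_i}$, with distinct $P_i$ irreducible over $\F_q$ of degrees $d_i$, is the multiset $\lambda=\{(d_i,m_i)\}$. We write
\begin{align*}
&s=\textstyle\sum d_i&&\text{for the number of distinct roots of $f$ over $\Fb$;}\\
&\N_\lambda&&\text{for the set of hyperplanes of type $\lambda$;}\\
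&r_\lambda(A)&&\text{for the number of hyperplanes of $\N_\lambda$ through $A$;}\\
&\lambda_0&&\text{for the type with $N$ simple rational roots;}\\
&\lambda_1&&\text{for the type with one double and $N-2$ simple rational roots;}\\
&\rad f,\ f^+&&\text{for $\textstyle\prod P_i$ and $f\cdot\rad f$.}
\end{align*}
\end{notation}
Each $\N_\lambda$ is a union of $PGL(2,q)$-orbits, and is a single orbit for $N=3$.

For a form $g$ of degree $e\le N+1$, let $L_g$ be the $e$-dimensional space of functionals vanishing on $gV_{N-e}$. It is the span of the divisor of $g$ on $\C$. We call $g$ a \emph{support} of $A$ if $A\in L_g$ and $A\notin L_{g'}$ for all proper divisors $g'$ of $g$ over $\Fb$. The functionals with support $g$ form an open subset $S_g\subset L_g$. The \emph{rank} $\rho(A)$ is the least degree of a support. The points of rank one are those of $\C$. The points of rank two are the other points on real chords, tangents and imaginary chords.

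\begin{lem}\label{sylv}
\emph{(i)} If $g$ is a support of $A$, $A\in L_{g'}$ and $\deg\operatorname{lcm}(g,g')\le N+1$, then $g\mid g'$. Thus the least common multiple of two distinct supports has degree at least $N+2$.

\emph{(ii)} A point $A$ of $\PG(N,q)$ has a support of degree $\rho(A)$ over $\F_q$, and $\rho(A)\le N/2+1$.
\end{lem}
\begin{proof}
(i) By a dimension count, the multiples of $g$ and of $g'$ in $V_N$ span the multiples of $\gcd(g,g')$. Hence $A\in L_{\gcd(g,g')}$.

(ii) The condition $A\in L_g$ is a system of $N-e+1$ linear equations over $\F_q$ in the $e+1$ coefficients of $g$.
\end{proof}

If $y^m\,\|\,g$, put $R_g=\F_q[t]/(g(t,1))\times\F_q[t']/(t'^m)$ and $\varphi(g)=\#R_g^\times$. The map $f\mapsto\bar f=(f(t,1),f(1,t'))$ is multiplicative, and it identifies $V_n/gV_{n-e}$ with $R_g$ for $n\ge e-1$. So $L_g$ is the dual of $R_g$, and $S_g$ consists of the functionals that vanish on no nonzero ideal. Consequently $R_g^\times$ acts simply transitively on $S_g(\F_q)$ by $(aA)(b)=A(ab)$.

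\subsection{Cohomological tools}
Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Cohomology is taken over $\Fb$. We use the Grothendieck trace formula, proper base change, and the following facts.
\begin{description}
\item[(C1)] The sum of the compactly supported Betti numbers of a locally closed subset of $(\PP^1)^n$ is bounded in terms of $n$ and the number and degrees of its defining conditions \cite{Katz}.
\item[(C2)] A constructible sheaf on an affine variety of dimension $s$ has $H^i=0$ for $i>s$ \cite[XIV]{SGA4}.
\item[(C3)] If a sheaf has weights $\le w$, its $H^i_c$ has weights $\le w+i$. The six operations preserve mixed complexes. The irreducible constituents of a lisse mixed sheaf on a smooth variety are pure \cite{Weil2}.
\item[(C4)] A complex on $Z\times S$ pulled back from $Z$ is locally acyclic over $S$. Local acyclicity is \'etale local. The proper direct image to $S$ of a locally acyclic complex has lisse cohomology sheaves \cite[Th.\ finitude]{SGA45}.
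\end{description}

\subsection{Multiple covering codes}
A code of covering radius $R$ is an $(R,\mu)$-\emph{MCF code} (a multiple covering of the farthest-off points) if each word at distance $R$ from it has at least $\mu$ nearest codewords. Its \emph{$\mu$-density} $\gamma_\mu\ge1$ is the mean number of nearest codewords of these words, divided by $\mu$. A family is \emph{asymptotically optimal} if $\gamma_\mu\to1$, see \cite{BDGMP,BDMP}.

Call a point \emph{deep} if it is not in the span of $N-1$ points of $\C$. A word whose syndrome is a deep point $A$ has no codeword at distance less than $N$, and has exactly $r_{\lambda_0}(A)$ codewords at distance $N$. All other words are at distance less than $N$ from the GDRS code.

\section{Main results}\label{s3}
Let $\G(A)$ be the set of supports $g$ of $A$ over $\Fb$ with $\deg g^+\le N$, and let $\G_q(A)$ consist of those defined over $\F_q$. Fix a nontrivial additive character $\psi$ of $\F_q$. Let $g$ be a support of $A$ over $\F_q$, let $h\mid g$, and let $\chi$ be a character of $R_h^\times$ trivial on $\F_q^*$. The formula $A_h(b)=A(\overline{(g/h)}\,b)$ defines a functional on $R_h$ that vanishes on no nonzero ideal. Put
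\[
\tau(h,\chi)=\sum_{b\in R_h^\times}\chi(b)^{-1}\psi(A_h(b)),\qquad
\sigma(h,\chi)=\sum_{\substack{(g/h)u\in\N_\lambda\\ \gcd(u,h)=1}}\chi(\bar u),
\]
\begin{equation}\label{M}
M_\lambda(A,g)=\Big(1-\frac1q\Big)\sum_{\substack{h\mid g\\ h\text{ squarefree}}}\ \sum_{\chi^{N!}=1}\frac{\tau(h,\chi)\,\sigma(h,\chi)}{\varphi(h)}.
\end{equation}
For $h=1$ the group $R_h^\times$ is trivial. The sum \eqref{M} has $O(1)$ terms. In each, $\tau$ is a product of classical Gauss sums, and $\sigma$ is a polynomial in one-variable character sums (see Lemma \ref{sigma}).

\begin{thm}\label{main}
Let $p>N$. For every point $A$ of $\PG(N,q)$ and every type $\lambda$, we have $\#\G(A)=O(1)$ and
\[
r_\lambda(A)=\frac{\#\N_\lambda}{q}+\sum_{g\in\G_q(A)}M_\lambda(A,g)+O\big(q^{s/2}\big).
\]
\end{thm}

Put $\omega(h)=\prod_{P\mid h}(1-q^{\deg P})^{-1}$ if $h$ is squarefree, and $\omega(h)=0$ otherwise.

\begin{corollary}\label{cor}
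Let $p>N$.

\emph{(i)} If $g$ is a support of $A$ over $\F_q$ of degree $\rho(A)$, then for every $\lambda$
\begin{equation}\label{simple}
r_\lambda(A)=\frac{\#\N_\lambda}{q}+\Big(1-\frac1q\Big)\sum_{f\in\N_\lambda}\omega\Big(\frac{g}{\gcd(f,g)}\Big)+O\big(q^{N/2}\big).
\end{equation}

\emph{(ii)} If all multiplicities in $\lambda$ are equal to $k$, so that $N=ks$, then
\[
r_\lambda(A)=\frac{\#\N_\lambda}{q}+O\big(q^{s/2}+q^{s-\rho(A)/k}\big).
\]
In particular, the error is $O(q^{s/2})$ at all points of rank at least $N/2$.
\end{corollary}

\begin{proposition}\label{sharp}
\emph{(i)} For even $N\ge6$ and $\lambda=\lambda_0$, the error in Theorem \ref{main} cannot be replaced by $o(q^{s/2})$.

\emph{(ii)} Suppose that $N=p+2\ge7$, or that $N\equiv1\pmod{2p}$. Then \eqref{simple} is false for some $\lambda$ as $q$ runs through the powers of $p$.
\end{proposition}
We leave open the cases $N=p,\,p+1$ and the true size of the error in small characteristic. For points on chords, however, there is no error and no restriction on $p$.

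\begin{thm}\label{chord}
Let $q$ be arbitrary and let $A$ have rank two, with support $g$ of degree two. Put $\varepsilon=1,0,-1$ if $L_g$ is a real chord, a tangent, an imaginary chord, respectively. Let $J=R_g^\times/\F_q^*$, a group of order $q-\varepsilon$. The kernel of $A$ on $R_g$ is spanned by a unit; let $c_A\in J$ be its class. With $\operatorname{mob}$ the M\"obius function, put
\[
\pi_d(b)=\frac1d\sum_{e\mid d}\operatorname{mob}(e)\,\frac{q^{d/e}-\varepsilon^{d/e}}{q-\varepsilon}\,\#\{a\in J:a^e=b\}.
\]
Then $r_\lambda(A)-\#\{f\in\N_\lambda:g\mid f\}$ is the coefficient of $c_A\prod_iu_{d_i,m_i}$ in
\[
\prod_{d\le N}\prod_{b\in J}\Big(1+\sum_{m=1}^N b^mu_{d,m}\Big)^{\pi_d(b)}\in\mathbb Z[J][u_{d,m}].
\]
\end{thm}
For $N=3$ every point off $\C$ has rank two, so this gives all the numbers $r_{ij}$ of \cite[Tables 1, 2]{BDMP} for these points. For example, let $\kappa$ be the number of cube roots of $c_A$. Then $A$ lies on $(q^2+\varepsilon q+\varepsilon^2-\kappa)/3$ planes disjoint from $\C$, and $r_{\lambda_1}(A)$ is $q+1-\kappa$ for $\varepsilon\ne0$ and $2q-\kappa$ for $\varepsilon=0$.

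\begin{thm}\label{mcf}
Let $N\ge3$ and $q\ge\max\{5,11N-30\}$, in any characteristic. Put
\[
\mu=\frac1q\binom qN-
\begin{cases}
0&\text{if }p\nmid N,\\
\frac{q-1}{q}\binom{q/2}{N/2}&\text{if }p=2,\ N\equiv2\pmod4,\\
\frac1q\binom{q/p}{N/p}&\text{otherwise.}
\end{cases}
\]
The $[q+1,q-N,N+2]_q$ GDRS code is an $(N,\mu)$-MCF code, and is not an $(N,\mu+1)$-MCF code. Moreover,
\begin{equation}\label{dens}
1\ge\frac1{\gamma_\mu}\ge1-\frac{2q(N-1)}{(q+3-N)(q+4-N)}.
\end{equation}
Hence these codes are asymptotically optimal whenever $N=o(q)$.
\end{thm}
For $N=3$ this is the multiplicity of \cite[Theorem 3.2]{BDMP}.

\section{Character sum relations}\label{s4}
\begin{lem}\label{sigma}
If $\chi^{N!}\ne1$, then $\sigma(h,\chi)=O(q^{s/2})$. If $\chi\ne1$, then $\sigma(h,\chi)=O(q^{N/2})$.
\end{lem}
\begin{proof}
There are $O(1)$ choices for the part of $u$ composed of factors of $g$. The remaining part is coprime to $g$ and has a prescribed type. Apply inclusion--exclusion to the condition that its irreducible factors are distinct. This writes $\sigma$ as a bounded linear combination of products of sums
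\[
\sum_{\deg P=d,\ P\nmid g}\chi^m(\bar P),
\]
where in each product $\sum d\le s$ and $\sum dm\le N$. If $\chi^m\ne1$, the $L$-function of $\chi^m$ is a polynomial of degree less than $\deg h$. By Weil's theorem its inverse roots have modulus at most $\sqrt q$ \cite[Chapter 9]{Rosen}, so the sum is $O(q^{d/2})$. This proves the first claim. For the second, use the trivial bound $O(q^d)=O(q^{dm/2})$ when $m\ge2$.
\end{proof}

\begin{lem}\label{var}
Let $p>N$, let $g$ be a form over $\F_q$ with $1\le\deg g\le N$, and let $A\in S_g(\F_q)$. Denote by $\bar r_\lambda(A,g)$ the mean of $r_\lambda(b^{N!}A)$ over $b\in R_g^\times$. Then
\[
\bar r_\lambda(A,g)=\frac{\#\N_\lambda}{q}+M_\lambda(A,g),\qquad
\frac1{\varphi(g)}\sum_{a\in R_g^\times}|r_\lambda(aA)-\bar r_\lambda(aA,g)|^2=O(q^s).
\]
\end{lem}
\begin{proof}
Group the forms $f$ by $h=g/\gcd(f,g)$ and write $f=(g/h)u$. Then $(aA)(f)=A_h(a\bar u)$. Detect the vanishing of this value with $\psi$, and expand $\psi\circ A_h$ in characters of $R_h^\times$. We obtain
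\[
r_\lambda(aA)=\frac{\#\N_\lambda}{q}+\Big(1-\frac1q\Big)\sum_{h\mid g}\sum_\chi\chi(a)\frac{\tau(h,\chi)\sigma(h,\chi)}{\varphi(h)},
\]
where $\chi$ runs over all characters trivial on $\F_q^*$. The averaging retains exactly the terms with $\chi^{N!}=1$.

If $h$ is not squarefree, $R_h$ has an ideal $\mathfrak a\ne0$ with $\mathfrak a^2=0$. As $p\nmid N!$, a retained character is trivial on the $p$-group $1+\mathfrak a$. The sum of $\psi\circ A_h$ over each coset of $\mathfrak a$ is zero, so $\tau(h,\chi)=0$. This proves the first formula. The second follows, for each $h$ separately, from Parseval's identity, the inequality $\sum_\chi|\tau(h,\chi)|^2\le\varphi(h)^2$, and Lemma \ref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chord}]
A nonzero non-unit of the two-dimensional algebra $R_g$ spans an ideal, so $\ker A$ is spanned by a unit. Thus $A(f)=0$ if and only if either $g\mid f$, or $f$ is coprime to $g$ and has class $[f]=c_A$. It remains to show that $\pi_d(b)$ counts the irreducible forms of degree $d$ and class $b$.

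Consider $\prod_{P\nmid g}(1-[P]u^{\deg P})^{-1}$. A nontrivial character of $J$ sends this series to $1$, because $V_n\to R_g$ is onto for $n\ge1$. The trivial character sends it to $(1-\varepsilon u)/(1-qu)$. Logarithmic differentiation therefore gives, in $\mathbb Z[J]$,
\[
\sum_{e\mid d}\frac de\sum_{\deg P=d/e,\ P\nmid g}[P]^e=\frac{q^d-\varepsilon^d}{q-\varepsilon}\sum_{b\in J}b.
\]
M\"obius inversion finishes the proof.
\end{proof}

\section{The incidence hypersurface and its singular points}\label{s5}
Assume $p>N$ and fix $\lambda$. Put $Y=\prod_i\operatorname{Res}_{\F_{q^{d_i}}/\F_q}\PP^1$. Over $\Fb$ it is $(\PP^1)^s$, and each coordinate $\xi_i$ carries the corresponding multiplicity $w_i$, with $\sum w_i=N$. A point $\xi$ defines a form $f_\xi$, equal to $\prod(t-\xi_i)^{w_i}$ when all $\xi_i$ are finite. Let $\Delta$ be the union of the diagonals $\xi_i=\xi_{i'}$, and put $Y^\circ=Y\setminus\Delta$.

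Let $X_A\subset Y$ be given by $A(f_\xi)=0$, and put $X_A^\circ=X_A\cap Y^\circ$. The $N$-th powers of linear forms span $V_N$, so this equation is nonzero and $X_A$ is an ample Cartier divisor. There is a positive integer $z_\lambda\le N!$ with
\begin{equation}\label{z}
\#Y^\circ(\F_q)=z_\lambda\#\N_\lambda,\qquad\#X_A^\circ(\F_q)=z_\lambda r_\lambda(A).
\end{equation}
Over an extension of $\F_q$, the variety $Y$ belongs to a type with the same $s$.

In the rest of this section we work over $\Fb$. For a form $g$, define the closed set $\Sigma_g=\{\xi\in Y:g^+\mid f_\xi\}$.

\begin{lem}\label{sing}
The sets $\Sigma_g$, $g\in\G(A)$, are pairwise disjoint subsets of $X_A$. At any other point of $X_A$, the triple $(Y,\Delta,X_A)$ is \'etale locally of the form $(\mathbb A^1\times Y',\mathbb A^1\times\Delta',0\times Y')$.
\end{lem}
\begin{proof}
Disjointness follows from Lemma \ref{sylv}(i). Let $\xi\in X_A$, and choose $t$ so that $f=f_\xi=\prod_{j=1}^d(t-z_j)^{v_j}$ with distinct finite $z_j$. As local coordinates take one $\xi_i$ from each of the $d$ groups of equal coordinates, together with differences within the groups. The equations of $\Delta$ involve only the differences.

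The derivatives of $A(f_\xi)$ in the first $d$ coordinates are $-v_jA(f/(t-z_j))$. If one is nonzero, we can replace that coordinate by $A(f_\xi)$ and obtain the required form. Otherwise $A$ vanishes on $f$ and on all $f/(t-z_j)$, and these span $(f/\rad f)V_d$. Then some support $g$ of $A$ divides $f/\rad f$. This means $g^+\mid f$, so $g\in\G(A)$ and $\xi\in\Sigma_g$.
\end{proof}

\begin{lem}\label{gen}
\emph{(i)} $\#\G(A)=O(1)$.

\emph{(ii)} If $g$ is nonconstant and $\deg g^+\le N$, then $\G(A)=\{g\}$ for all $A$ in a dense open subset of $S_g$.
\end{lem}
\begin{proof}
Among $N+1$ fixed choices of the point $t=\infty$, one is not a root of a given support. So it suffices to consider supports $g'=\prod(t-z_j)^{m_j}$ with one fixed coordinate $t$ and fixed multiplicities satisfying $\sum(m_j+1)\le N$. The functionals with such a support are the values of the map
\[
\Psi(z,c):\ f\mapsto\sum_j\sum_{i<m_j}c_{j,i}f^{(i)}(z_j),\qquad z_j\text{ distinct},\quad c_{j,m_j-1}\ne0.
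\]
The functionals $f\mapsto f^{(i)}(z_j)$, $i\le m_j$, form a basis of $L_{g'^+}$. Hence $d\Psi$ is injective with image $L_{g'^+}$, and $\Psi$ is unramified. Its fibres are finite, and of size $O(1)$ by B\'ezout's theorem. This proves (i).

Let $Z$ be a reduced irreducible component of $\Psi^{-1}(S_g)$ that dominates $S_g$. The map $Z\to S_g$ is unramified and dominant, hence generically \'etale. At a general point of $Z$, comparison of tangent spaces gives $L_g\subseteq L_{g'^+}$. As $\deg g'^+\le N$, this implies $g\mid g'^+$. Now $g$ and $g'$ are supports of the same functional and both divide $g'^+$, so $g'=g$ by Lemma \ref{sylv}(i). This closed condition holds on all of $Z$. Removing from $S_g$ the closures of the images of the other components proves (ii).
\end{proof}

The next lemma is the key step. It shows that near $\Sigma_g$ the hypersurface $X_A$ does not change as $A$ moves in $S_g$.

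\begin{lem}\label{rigid}
Let $\deg g^+\le N$, $A_0\in S_g$ and $\xi^0\in\Sigma_g$. Let $\mathcal X\subset Y\times S_g$ be the divisor $A(f_\xi)=0$. There are a pointed variety $U$ and two \'etale maps $\alpha,\beta:U\to Y\times S_g$ with the following properties. They send the base point to $(\xi^0,A_0)$ and have the same second component. They give the same inverse image of $\Delta\times S_g$, and the same inverse image of $\Sigma_g\times S_g$. Finally, $\alpha^*\mathcal X=\beta^*(X_{A_0}\times S_g)$ as Cartier divisors.
\end{lem}
\begin{proof}
Choose $t$ so that all $\xi_i^0$ are finite. Write $g=\prod(t-z_j)^{m_j}$ and $A_0=\sum_jB_j$, where $B_j$ is a functional on $R_j=\Fb[t]/(t-z_j)^{m_j}$ that is nonzero at $(t-z_j)^{m_j-1}$. Put $\Lambda_j=\{i:\xi_i^0=z_j\}$ and $v_j=\sum_{i\in\Lambda_j}w_i$. Then $m_j<v_j\le N$.

For parameters $c=(c_{j,n})_{0\le n<m_j}$ near $0$, put
\[
\phi_j(t)=t+\sum_nc_{j,n}(t-z_j)^{n+1}.
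\]
Substitution of $\phi_j$ is an automorphism of $R_j$. Define $\Theta=\Theta(c,\xi)\in Y$ by $\Theta_i=\phi_j(\xi_i)$ for $i\in\Lambda_j$, and $\Theta_i=\xi_i$ if $i$ is in no $\Lambda_j$. In $R_j$ we have $f_\Theta\circ\phi_j=u_jf_\xi$, where
\[
u_j=\prod_{i\in\Lambda_j}\Big(\frac{\phi_j(t)-\phi_j(\xi_i)}{t-\xi_i}\Big)^{w_i}\prod_{i\notin\Lambda_j}\Big(\frac{\phi_j(t)-\Theta_i}{t-\xi_i}\Big)^{w_i}.
\]
The first quotients are polynomials and the remaining denominators are units. So $u_j\in R_j$ depends regularly on $(c,\xi)$ near $(0,\xi^0)$. Define $B(c,\xi)\in L_g$ by
\[
B(c,\xi)(f)=\sum_jB_j\big((u_jf)\circ\phi_j^{-1}\big).
\]
Then
\begin{equation}\label{conj}
B(0,\xi)=A_0,\qquad B(c,\xi)(f_\xi)=A_0(f_{\Theta(c,\xi)}).
\end{equation}

We claim that $\partial B/\partial c$ is invertible at $(0,\xi^0)$. Since $\Theta(c,\xi^0)=\xi^0$, the parameter $c_{j,n}$ affects only the $j$-th summand of $B(c,\xi^0)$. Translate so that $z_j=0$. The derivative in $c_{j,n}$ is the functional
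\[
f\mapsto B_j\Big(v_jt^nf-t^{n+1}f'+t^{n+1}f\sum_{i\notin\Lambda_j}\frac{w_i}{t-\xi_i^0}\Big).
\]
At $f=t^b$ it vanishes for $n+b\ge m_j$, and equals $(v_j-b)B_j(t^{m_j-1})$ for $n+b=m_j-1$. The latter is nonzero because $0<v_j-b<p$. So the matrix is triangular with nonzero antidiagonal, and the claim follows.

Put $\alpha(c,\xi)=(\xi,B)$ and $\beta(c,\xi)=(\Theta,B)$. At $(0,\xi^0)$ we have $d\Theta=d\xi$, so both maps are \'etale on a neighbourhood $U$ of this point. After shrinking $U$, each $\Theta_i-\Theta_{i'}$ is a unit times $\xi_i-\xi_{i'}$, and each $\Theta_i-z_j$ is a unit times $\xi_i-z_j$. This gives the assertions on $\Delta$ and $\Sigma_g$. The last assertion is \eqref{conj}.
\end{proof}

\section{The number $r_\lambda(A)$ of hyperplanes through a point}\label{s6}
We keep the setting of Section \ref{s5} until the proof of Proposition \ref{sharp}. Let $Q=q^n$, and put $I_Q=\#Y^\circ(\F_Q)$ and $I_Q(A)=\#X_A^\circ(\F_Q)$. The constant in $\ll$ may depend on all the fixed data, but not on $n$.

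Let $K$ be the constant sheaf $\overline{\mathbb Q}_\ell$ on $Y^\circ$, extended by zero to $Y$. Let $\iota:X_A\to Y$ be the inclusion. Multiplication by the class of the Cartier divisor $X_A$ \cite[Cycle]{SGA45} gives the Gysin morphism, and we let $C_A$ be its cone:
\begin{equation}\label{cone}
\iota^*K(-1)[-2]\longrightarrow\iota^!K\longrightarrow C_A\longrightarrow.
\end{equation}
In the product situation of Lemma \ref{sing}, the Gysin morphism is an isomorphism by relative purity. So $C_A$ is supported on the finite disjoint union of the closed sets $\Sigma_g$, $g\in\G(A)$. For $A$ and $g$ defined over $\F_Q$, put
\[
\delta_Q(A,g)=\sum_{i\ge s+2}(-1)^i\operatorname{tr}\big(\mathrm{Frob}_Q\mid H^i(\Sigma_g,C_A)\big).
\]

\begin{lem}\label{split}
For every $A\ne0$ defined over $\F_Q$,
\[
Q\,I_Q(A)=I_Q-\sum_{g\in\G_Q(A)}\delta_Q(A,g)+O(Q^{s/2+1}).
\]
\end{lem}
\begin{proof}
The variety $Y\setminus X_A$ is affine. By (C2), $H^i(X_A,\iota^!K)\cong H^i(Y,K)=H^i_c(Y^\circ)$ for $i\ge s+2$. So \eqref{cone} gives an exact sequence
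\begin{multline*}
H^s_c(X_A^\circ)(-1)\to H^{s+2}_c(Y^\circ)\to H^{s+2}(X_A,C_A)\\
\to H^{s+1}_c(X_A^\circ)(-1)\to H^{s+3}_c(Y^\circ)\to\cdots.
\end{multline*}
Take the alternating sum of the traces of Frobenius. The groups $H^i_c(X_A^\circ)(-1)$ with $i\le s$ and $H^i_c(Y^\circ)$ with $i\le s+1$ have dimension $O(1)$ and weights at most $s+2$, by (C1) and (C3). They and their quotients therefore contribute $O(Q^{s/2+1})$. Finally, $H^i(X_A,C_A)=\bigoplus_gH^i(\Sigma_g,C_A)$, and the summands moved by Frobenius do not contribute to the trace.
\end{proof}

\begin{lem}\label{lisse}
Let $g$ be defined over $\F_q$, with $\deg g^+\le N$. Then $A\mapsto\delta_Q(A,g)$ is the trace function of an alternating sum of lisse mixed sheaves on $S_g$.
\end{lem}
\begin{proof}
Form the cone $\mathcal C$ of the Gysin morphism for $\mathcal X\subset Y\times S_g$ and the pullback of $K$. It is mixed by (C3), and its formation commutes with smooth pullback. By Lemma \ref{rigid}, $\mathcal C|_{\Sigma_g\times S_g}$ is, \'etale locally and compatibly with the map to $S_g$, a pullback from $\Sigma_g$. As $\Sigma_g$ is proper, (C4) shows that the cohomology sheaves of its direct image on $S_g$ are lisse.

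The class of $\mathcal X$ restricts to the class of $X_A$. Hence the base change morphism for $\iota^!$ to the fibre over $A$ commutes with the Gysin morphisms. This base change morphism is an isomorphism for a product family, and so it is one along $\Sigma_g$ by Lemma \ref{rigid}. Thus $\mathcal C|_{\Sigma_g\times\{A\}}\cong C_A|_{\Sigma_g}$ over the field of definition of $A$. By proper base change, the stalks of our lisse sheaves are the groups $H^i(\Sigma_g,C_A)$.
\end{proof}

\begin{lem}\label{weights}
Let $S$ be a smooth geometrically connected variety of dimension $e$ over $\F_q$, and let $U\subseteq S$ be dense and open. Let $\delta_Q$ be the trace function of an integer combination $E$ of lisse mixed sheaves on $S$. If numbers $b_Q$ satisfy
\[
\sum_{a\in U(\F_Q)}|\delta_Q(a)-b_Q|^2\ll Q^{e+w},
\]
then $\max_{a\in S(\F_Q)}|\delta_Q(a)-b_Q|\ll Q^{w/2}$.
\end{lem}
\begin{proof}
On $S\times S$ write $\mathrm{pr}_1^*E-\mathrm{pr}_2^*E=\sum n_iF_i$, with $n_i\ne0$ and distinct irreducible pure lisse sheaves $F_i$. The trace $\delta_Q(a)-\delta_Q(a')$ has mean square $\ll Q^w$ on $(U\times U)(\F_Q)$.

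Suppose that the largest weight $w'$ of the $F_i$ exceeds $w$, and let $F_i,F_j$ have weight $w'$. By the trace formula and (C3), the mean of $Q^{-w'}\operatorname{tr}F_i\,\overline{\operatorname{tr}F_j}$ is, up to $o(1)$, the trace of $\mathrm{Frob}_q^n$ on the geometric coinvariants of $F_i\otimes F_j^\vee$. The eigenvalues there have modulus one. The tensor product is semisimple, so by Schur's lemma the eigenvalue $1$ occurs once if $i=j$ and does not occur otherwise. Hence $Q^{-w'}$ times the mean square has Ces\`aro limit $\sum n_i^2>0$ in $n$, where the sum is over the $F_i$ of weight $w'$. This is a contradiction.

Thus $|\delta_Q(a)-\delta_Q(a')|\ll Q^{w/2}$ on all of $(S\times S)(\F_Q)$. Now take $a'\in U(\F_Q)$ minimizing $|\delta_Q(a')-b_Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound on $\#\G(A)$ is Lemma \ref{gen}(i). Fix $g\in\G_q(A)$, and let $H_g$ be the algebraic group of units of $R_g$. Let $\bar I_Q(A,g)$ be the mean of $I_Q(b^{N!}A)$ over $b\in H_g(\F_Q)$.

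As $p\nmid N!$, the morphism $H_g\to S_g$, $b\mapsto b^{N!}A$, is surjective with fibres of size $O(1)$. By Lemma \ref{var} over $\F_Q$ and \eqref{z}, the mean square of $I_Q(b^{N!}A)-\bar I_Q(A,g)$ is $O(Q^s)$. By Lemmas \ref{gen}(ii) and \ref{split}, on a dense open subset of $H_g$ we have
\[
\delta_Q(b^{N!}A,g)=I_Q-Q\,I_Q(b^{N!}A)+O(Q^{s/2+1}).
\]
In view of Lemma \ref{lisse}, we can apply Lemma \ref{weights} on $H_g$ with $w=s+2$. At $b=1$ it gives
\begin{equation}\label{local}
\delta_Q(A,g)-I_Q+Q\,\bar I_Q(A,g)\ll Q^{s/2+1}.
\end{equation}

Choose $n_0$ so that $\mathrm{Frob}_q^{n_0}$ fixes every element of $\G(A)$. For $n\equiv1\pmod{n_0}$ we have $\G_Q(A)=\G_q(A)$. For these $n$, Lemma \ref{split} and \eqref{local} give
\[
D_Q:=I_Q(A)-\frac{I_Q}{Q}-\sum_{g\in\G_q(A)}\Big(\bar I_Q(A,g)-\frac{I_Q}{Q}\Big)\ll Q^{s/2}.
\]

It remains to obtain a constant depending only on $N$ when $n=1$. Put
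\[
\Phi_Q=Q\prod_{g\in\G_q(A)}\#H_g(\F_Q),\qquad d=1+\sum_{g\in\G_q(A)}\deg g=O(1).
\]
Then $(Q/2)^d\le\Phi_Q\le Q^d$. The number $\#H_g(\F_Q)\,\bar I_Q(A,g)$ counts the $\F_Q$-points of the variety $(b^{N!}A)(f_\xi)=0$ in $H_g\times Y^\circ$. By (C1) and the trace formula, $\Phi_QD_Q=\sum_i\pm\alpha_i^n$ with $O(1)$ terms.

Consider the part of this sum with $|\alpha_i|>q^{d+s/2}$. On the progression $n\equiv1\pmod{n_0}$ it is $\ll q^{n(d+s/2)}$. A nonzero linear combination of geometric sequences with larger ratios cannot satisfy such a bound. So this part vanishes on the whole progression, in particular at $n=1$. Hence $\Phi_qD_q=O(q^{d+s/2})$ and $D_q=O(q^{s/2})$. Divide by $z_\lambda$ and use Lemma \ref{var}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Lemma \ref{sigma}, the nontrivial characters contribute $O(q^{N/2})$ to \eqref{M}. Also $\tau(h,1)/\varphi(h)=\omega(h)$ and $\sigma(h,1)=O(q^{N-\deg g+\deg h})$. So for any support $g$ over $\F_q$ the trivial characters contribute the middle term of \eqref{simple}, and this term is $O(q^{N-\deg g})$. Supports of degree at least $N/2$ are therefore negligible. By Lemma \ref{sylv}, there is at most one support of smaller degree. If it exists, it has degree $\rho(A)$ and lies in $\G_q(A)$.

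(ii) For $k=1$ this follows from the proof of (i). Let $k\ge2$, and consider a nonzero term of \eqref{M}. Let $P^m\,\|\,g$ and $d=\deg P$. For the forms $f=(g/h)u$ counted by $\sigma$, one of the following holds:
\[
P\nmid h,\ m\le k,\ P\mid f;\qquad P\mid h,\ m=1;\qquad P\mid h,\ m=k+1,\ P\mid f.
\]
A forced factor $P$ of $f$ saves $q^d$ on the trivial bound $\sigma=O(q^s)$. A factor $P$ of $h$ saves $q^{d/2}$, since $|\tau(h,\chi)|\le q^{\deg h/2}$. The exponents saved in the three cases are $d$, $d/2$ and $3d/2$, each at least $dm/k$. Hence $M_\lambda(A,g)=O(q^{s-\deg g/k})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $e_k$ be the $k$-th elementary symmetric polynomial in $N$ variables. Define $A_{k,c}$ by $A_{k,c}(\prod(t-\xi_i))=e_k(\xi)-c$. It has the support $y^{k+1}$. By Lemma \ref{sylv}, every other support has degree at least $N+1-k$, so $y^{k+1}$ has least degree in all the cases below.

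The number $W(A)$ of ordered $N$-tuples of linear forms whose product is annihilated by $A$ is a fixed linear combination of the $r_\lambda(A)$. The coefficient of $r_{\lambda_0}(A)$ is $N!$. On multiples of $y$, the functional $A_{k,c}$ does not depend on $c$. Therefore
\begin{equation}\label{W}
W(A_{k,0})-W(A_{k,c})=\#\{\xi\in\F_q^N:e_k=0\}-\#\{\xi\in\F_q^N:e_k=c\}.
\end{equation}
For a nondegenerate quadratic form in $2m$ variables, the numbers of representations of $0$ and of $1$ differ by $\pm q^m$.

(i) Here $e_2$ is nondegenerate, so \eqref{W} equals $\pm q^{N/2}$ for $k=2$, $c=1$. The elements of $\G(A_{2,c})$ are $y^3$ and possibly some $(N-1)$-th powers of linear forms, so only trivial characters occur in \eqref{M}. The term of $y^3$ is independent of $c$, and the others are $O(q)$. The types other than $\lambda_0$ that occur in $W$ have $s<N$. By Theorem \ref{main},
\[
r_{\lambda_0}(A_{2,0})-r_{\lambda_0}(A_{2,1})=\pm q^{N/2}/N!+O(q^{(N-1)/2}),
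\]
whereas the two main terms differ by $O(q)$.

(ii) If \eqref{simple} held for all types, then \eqref{W} would be $O(q^{N/2})$. Put $\mathbf 1=(1,\dots,1)$. If $N\equiv1\pmod{2p}$, then $e_2$ is invariant under translation by multiples of $\mathbf 1$ and is nondegenerate modulo $\mathbf 1$. So \eqref{W} equals $\pm q^{(N+1)/2}$ for $k=2$, $c=1$.

Now let $N=p+2\ge7$. Since $p$ divides $N-2$, $\binom{N-1}2$ and $\binom N3$, the form $e_3$ is translation invariant. It defines a cubic hypersurface $Z$ in $\PP(\Fb^N/\langle\mathbf 1\rangle)=\PP^p$. The mean of \eqref{W} over $c\ne0$, for $k=3$, is
\begin{equation}\label{cubic}
q^2\big(\#Z(\F_q)-\#\PP^{p-1}(\F_q)\big).
\end{equation}
At a singular point of $Z$ we have $\xi_i^2-e_1\xi_i+e_2=0$ for all $i$. We may therefore assume that $b$ coordinates are $1$ and the others are $0$, with $0<b<N$. Then $b\equiv1\pmod p$, so the singular points are the images of the $N$ unit vectors. At each of them the quadratic part of the local equation is $e_2$ in $p$ variables, which is nondegenerate.

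Thus $Z$ has even dimension $p-1$ and $N$ ordinary double points. Such a hypersurface is a rational homology manifold, so its cohomology is pure and agrees with that of $\PP^{p-1}$ outside the middle degree. Each double point lowers the middle Betti number of a smooth cubic by one \cite[XV]{SGA7}. The primitive part therefore has dimension $(2^{p+1}+2)/3-(p+2)>0$. It follows that \eqref{cubic} exceeds $\frac12q^{2+(p-1)/2}=\frac12q^{(N+1)/2}$ for infinitely many powers $q$ of $p$.
\end{proof}

\section{The normal rational curve as a multiple covering code}\label{s7}
In this section $p$ is arbitrary, $n=N-3$ and $q\ge\max\{5,11n+3\}$. For $S\subset\PP^1(\F_q)$, let $f_S$ be the squarefree form with root set $S$.

Let $A$ be deep. For each set $S$ of $N-1$ points, exactly one linear form $l$ satisfies $A(f_Sl)=0$. Hence
\begin{equation}\label{id}
Nr_{\lambda_0}(A)+r_{\lambda_1}(A)=\binom{q+1}{N-1}.
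\end{equation}
For $\#S=n$, the functional $A_S(f)=A(f_Sf)$ on $V_3$ is nonzero. It is the projection of $A$ from $S$ to $\PG(3,q)$. Let $\nu(S)$ be the number of planes of type $\lambda_1$ through $A_S$. A form of type $\lambda_1$ has $N-2$ sets of $n$ simple roots, so
\begin{equation}\label{proj}
(N-2)\,r_{\lambda_1}(A)\le\sum_{\#S=n}\nu(S).
\end{equation}
By the rows $r_{2j}$ of \cite[Tables 1, 2]{BDMP}, we always have $\nu(S)\le2q$. Moreover, $\nu(S)>q+1$ only if $A_S$ lies on a tangent of the twisted cubic and does not lie on all osculating planes.

\begin{lem}\label{few}
If $A$ is deep and is not on a tangent of $\C$, then the proportion of $n$-sets $S$ with $\nu(S)>q+1$ is at most $4n/(q+2-n)$.
\end{lem}
\begin{proof}
If $\rho(A)=2$, then $A$ and all $A_S$ lie on imaginary chords, and the proportion is zero. So let $\rho(A)\ge3$; then $N\ge4$. Put $E=\{g\in V_3:A\in L_g\}\cup\{0\}$, over $\Fb$. All nonzero members of this vector space are supports of $A$.

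Let $N=4$. Then $\dim E\ge2$, and by Lemma \ref{sylv}(i) independent members of $E$ are coprime. So $E$ is a pencil defining a map $\PP^1\to\PP^1$ of degree three. If $A_S$ is on a tangent, then $l^2f_S\in E$ for some $l$. If the map is separable, the Riemann--Hurwitz formula allows at most four such $S$. If it is inseparable, then $p=3$ and $E$ consists of all cubes of linear forms, so every $A_S$ lies on all osculating planes.

Let $N\ge5$. Then $\dim E\le1$ by Lemma \ref{sylv}(i). The functionals $f\mapsto A(uf)$, $u\in V_n$, form the annihilator of $E$, so they fill at least a plane of $\PP^3$. The tangents of the twisted cubic sweep out an irreducible surface which is not a plane. It has an equation $D$ of degree at most four, since in the coordinates $a_i$ dual to $t^i$ it satisfies
\[
(a_0a_3-a_1a_2)^2=4(a_0a_2-a_1^2)(a_1a_3-a_2^2).
\]
Every $u\in V_n$ splits over $\Fb$. So $D(A_S)$ is a nonzero form of degree at most four in each of the $n$ points of $S$. Choose these points one at a time. At each step there are at least $q+2-n$ choices, and at most four of them make the remaining form vanish identically.
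\end{proof}

\begin{proof}[Proof of Theorem \ref{mcf}]
A point off $\C$ on a tangent is deep, by Lemma \ref{sylv}(i). Up to $PGL(2,q)$ it is $A_{1,c}$ for some $c\in\F_q$, and $r_{\lambda_0}(A_{1,c})$ is the number of $N$-subsets of $\F_q$ with sum $c$. By the formula of Li and Wan \cite{LW}, this number is $\frac1q\binom qN$ if $p\nmid N$. If $p\mid N$, it is
\[
\frac1q\binom qN+(-1)^{N+N/p}\,\frac{v(c)}q\binom{q/p}{N/p},
\]
where $v(0)=q-1$ and $v(c)=-1$ for $c\ne0$. The minimum over $c$ is $\mu$.

Let $A$ be any other deep point. We have $4n(q-1)/(q+2-n)\le5n$ and $q+1+5n\le2(q-1-3n)$. So \eqref{proj} and Lemma \ref{few} give
\[
(N-2)\,r_{\lambda_1}(A)\le(q+1+5n)\binom{q+1}{n}\le2(q-1-3n)\binom{q+1}{n}.
\]
On the other hand,
\begin{align*}
(N-2)\binom{q-1}{N-2}&=(q-1-n)\Big(1-\frac nq\Big)\Big(1-\frac n{q+1}\Big)\binom{q+1}{n}\\
&\ge(q-1-3n)\binom{q+1}{n}.
\end{align*}
Therefore $r_{\lambda_1}(A)\le2\binom{q-1}{N-2}\le\binom{q+1}{N-1}-\binom{q-1}{N-1}$. By \eqref{id},
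\[
r_{\lambda_0}(A)\ge\frac1N\binom{q-1}{N-1}=\frac1q\binom qN\ge\mu.
\]
Thus $\mu$ is the minimum of $r_{\lambda_0}$ over all deep points.

Finally, \eqref{id}, \eqref{proj} and $\nu(S)\le2q$ show that every deep point satisfies
\[
1-\frac{2q(N-1)}{(q+3-N)(q+4-N)}\le\frac{N\,r_{\lambda_0}(A)}{\binom{q+1}{N-1}}\le1.
\]
The left side is positive because $q>4n+3$. So $\mu>0$ and the covering radius is $N$. Comparing the minimum of $r_{\lambda_0}$ over the deep points with its mean gives \eqref{dens}.
\end{proof}

\end{document}
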